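\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cost}{\mathrm{cost}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Polynomial Lower Bound on Adjacency Labels\\ for an Explicit Factorial Graph Class}
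\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adjacency labeling scheme gives each vertex of a graph a binary label so that two labels suffice to tell whether their vertices are adjacent. The Implicit Graph Conjecture predicted that $O(\log n)$ bits are enough for every hereditary class with $2^{O(n\log n)}$ graphs on $n$ vertices. It was refuted by Hatami and Hatami [FOCS 2022], and within monotone classes by Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii [ICALP 2024]. Both proofs count classes, and neither exhibits one.

We prove a polynomial lower bound for an explicit class. Take finitely many points on a line, and join two of them when their distance lies in a set $D$. Let $\Dc_c$ be the class of graphs that arise in this way when, for every $t$, any $t$ of the points realize at most $ct$ distances from $D$. This class is hereditary, and its $n$-vertex graphs can be stored in $O(n\log n)$ bits with constant-time adjacency queries. We show that, for a sufficiently large constant $c$, it requires labels of size $n^{\Omega(1)}$. We also give an explicit monotone factorial class whose optimal label size is $\Theta(\log^2 n)$, the largest possible for such a class. The proofs rest on an entropy argument that charges a single label for polynomially many independent choices.
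\end{abstract}

\section{Introduction}

For a class of graphs $\Xc$, let $\Xc_n$ be the set of its members with vertex set $[n]$. The \emph{speed} of $\Xc$ is the function $n\mapsto|\Xc_n|$, and we call $\Xc$ \emph{factorial} if its speed is $2^{O(n\log n)}$. A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under all subgraphs.

An \emph{adjacency labeling scheme of size $b(n)$} for $\Xc$ assigns a string of $b(n)$ bits to every vertex of every graph in $\Xc_n$. A decoder, which does not know the graph, must determine from the strings of two vertices whether they are adjacent. This notion is due to Kannan, Naor, and Rudich~\cite{KNR92} and to Muller~\cite{Muller88}. Equivalently, one asks for a graph on $2^{b(n)}$ vertices that contains all members of $\Xc_n$ as induced subgraphs.

The labels determine the graph, so $b(n)\geq\frac1n\log|\Xc_n|$. For a factorial class this counting bound is only logarithmic. Whether it can be matched in the hereditary case was asked in~\cite{KNR92}, and Spinrad~\cite{Spinrad03} conjectured a positive answer.

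\begin{quote}
\emph{Implicit Graph Conjecture.} Every hereditary factorial class has an adjacency labeling scheme of size $O(\log n)$.
\end{quote}

Hatami and Hatami~\cite{HH22} disproved the conjecture: for each $\varepsilon>0$, some hereditary factorial class needs labels of size $n^{1/2-\varepsilon}$. Bonnet, Duron, Sylvester, Zamaraev, and Zhukovskii~\cite{BDSZZ} then determined the worst case for monotone classes. In the factorial range, they showed that $O(\log^2n)$ bits always suffice and that $\Omega(\log^2 n)$ bits are sometimes necessary. They also asked which monotone factorial classes have logarithmic labels.

These two lower bounds, and the related one in~\cite{Unwieldy}, follow the same plan. One starts with a pool of many more than $2^{nb(n)}$ graphs and selects a small subfamily of the pool for each $n$. There are more possible selections than the decoders can serve, so some selection is hard. The argument does not say which one. Nor can it be run inside a prescribed factorial class, since such a class contains no pool of that size once $b(n)$ is much larger than $\log n$.

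This leaves a basic issue unresolved. The classes that one wants to label have short definitions, and they are factorial because their graphs have a concrete succinct encoding; see the geometric examples singled out by Alon~\cite{Alon}. The counterexamples above are unstructured by design. They are consistent with the possibility that short labels, say of polylogarithmic size, exist whenever the succinct encoding is simple enough. To our knowledge, no polynomial lower bound was known for any explicitly defined hereditary factorial class.

\subsection{Our contribution}

We prove such a bound for a class of distance graphs on the line. Given finite sets $P\subset\mathbb R$ and $D\subset\mathbb R_{>0}$, the \emph{distance graph} $G(P,D)$ has vertex set $P$, and $x,y\in P$ are adjacent when $|x-y|\in D$ (see~\cite{EES85}). We call $|x-y|$ the \emph{length} of the edge $xy$. Every graph is a distance graph, because points can be placed with all distances distinct. We restrict the number of lengths.

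\begin{definition}\label{def:D}
For a positive integer $c$, the class $\Dc_c$ consists of the graphs isomorphic to some $G(P,D)$ in which, for every $Q\subseteq P$, the edges with both ends in $Q$ have at most $c|Q|$ distinct lengths.
\end{definition}

The class $\Dc_c$ is hereditary. It contains all $c$-degenerate graphs, by giving each edge its own length. It also contains all induced subgraphs of hypercubes, by using one length per coordinate. Both families have logarithmic labels~\cite{KNR92,EHZ}. The graphs in $\Dc_c$ have a very simple global encoding.

\def\propglobal{Fix $c$. For every $G\in\Dc_c$ on $n$ vertices there are a prime $p=O(n^4)$, residues $a_v\in\mathbb Z_p$ for $v\in V(G)$, and a set $S\subseteq\mathbb Z_p$ of size at most $2cn$, such that distinct vertices $u,v$ are adjacent if and only if $a_u-a_v\in S$. In particular, $\Dc_c$ is factorial.}
\begin{proposition}\label{prop:global}\propglobal\end{proposition}

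Thus logarithmic labels suffice if the decoder may make one lookup in a shared dictionary with $O(n)$ entries. Our main result is that without the dictionary the labels must be polynomially long.

\def\thmmain{There are absolute constants $c$ and $\delta>0$ such that every adjacency labeling scheme for $\Dc_c$ has size at least $n^{\delta}$ for all sufficiently large $n$. One can take $c=2^{36}$ and $\delta=2^{-34}$.}
\begin{theorem}\label{th:main}\thmmain\end{theorem}

The set $S$ can be kept in a static hash table with $O(n)$ words of $O(\log n)$ bits and constant query time~\cite{FKS84}. Hence even an optimal data structure for a hereditary class does not yield short labels.

\begin{corollary}
There is a hereditary class whose $n$-vertex graphs can be stored in $O(n\log n)$ bits with constant-time adjacency queries on a word RAM, but which requires adjacency labels of size $n^{\Omega(1)}$.
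\end{corollary}

Our second result makes the factorial lower bound of~\cite{BDSZZ} explicit. Call a graph \emph{$c$-sparse} if each of its subgraphs on $t\geq2$ vertices has at most $ct\log t$ edges. Let $\Mc_c$ be the class of all subgraphs of the $c$-sparse members of $\Dc_c$.

\def\thmmono{For every sufficiently large constant $c$, the class $\Mc_c$ is monotone and factorial, and the minimum size of an adjacency labeling scheme for $\Mc_c$ is $\Theta(\log^2n)$.}
\begin{theorem}\label{th:monotone}\thmmono\end{theorem}

\subsection{Proof outline and techniques}

\paragraph{A colored host graph.}
Consider all $m\times64$ matrices over a large but fixed alphabet. A \emph{direction} selects one position in each row, and so reads a word of length $m$ from every matrix. A \emph{block} of that direction is obtained by letting the selected entries vary while the others stay fixed. The host is the incidence graph of matrices and blocks. We color each edge by its direction and the word that is read.

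The hard graph keeps a sparse random set of \emph{active} colors. Each block is replaced by polynomially many copies, and each active color has a random \emph{key}, which says to which copy its edges go. This is a distance graph in which edges of one color have one length.

\paragraph{One label pays for many keys.}
The label of a matrix $u$, together with the labels of the copies of a block through $u$, reveals the corresponding key. We go through the active directions of $u$ one at a time. The label of $u$ must pay for each key that cannot be predicted from earlier keys and from the block labels seen so far.

The block labels could in principle share the keys among themselves. We exclude this by an argument local to each block $B$. The matrices of $B$ read distinct words in the direction of $B$, so their keys are independent. Two typical directions agree in linearly many rows, so the other relevant blocks that meet $B$ cut it into large pieces. These blocks are therefore few, and their labels are too short to predict the keys in $B$.

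\paragraph{Few colors in every subgraph.}
The previous step uses dense parts of the host that carry many colors. To stay in $\Dc_c$, we must show that a part cannot do so in many directions at once. Suppose that two unrelated directions both read distinct words from all matrices of a set. Then this set behaves like a code that can be list-decoded after the positions of a random third direction are erased. In other words, a typical block contains few of its elements. This gives a polynomial saving in the number of colors, for all vertex sets simultaneously (Lemma~\ref{lem:colors}). Random sparsification turns the saving into a linear bound.

\paragraph{Related techniques.}
Random sparsification is used to control all induced subgraphs in~\cite{HH22,BDSZZ}; here it acts on colors instead of edges. Evaluating random tables on overlapping sets of coordinates, and analyzing one set at a time, is in the spirit of the Nisan--Wigderson generator~\cite{NW94}. Our use of the chain rule is an entropy version of the mistake bound for the halving algorithm~\cite{Littlestone88}. Comparing the length of a few messages with the entropy they must reveal is standard for simultaneous messages~\cite{BGKL03} and locally decodable codes~\cite{KT00}. For distance labels in trees, a lower bound that exceeds the counting bound by a logarithmic factor was proved in~\cite{GPPR04}.

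\subsection{Discussion}

The exponent in Theorem~\ref{th:main} is far below the exponent $1/2-\varepsilon$ of the non-explicit classes in~\cite{HH22}. We chose the constants to keep the calculations short, but we do not expect our construction to approach $1/2$.

\begin{question}
What is the optimal label size for $\Dc_c$? Is it already polynomial for $c=2$?
\end{question}

Our classes are explicit in that their definitions involve no choices. Membership is a first-order statement about real numbers, and so is decidable. The hard graphs inside them are sampled at random, and we do not give a deterministic construction. Our sets $D$ are also unstructured, so the proof does not apply to classes defined by a fixed number of polynomial inequalities.

\begin{question}
Does some class of semialgebraic graphs of fixed dimension and complexity require labels of size $n^{\Omega(1)}$?
\end{question}

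Finally, $\Dc_c$ and $\Mc_c$ contain all cubic graphs when $c\geq3$, and hence are not \emph{small}, that is, their speed is not $n!\,2^{O(n)}$. So our results do not bear on the Small Implicit Graph Conjecture of~\cite{BDSZZ}. Hereditary small classes have polylogarithmic labels~\cite{BDSZ25,SZZ26}, so they cannot behave as in Theorem~\ref{th:main}.

\subsection{Organization}

Section~\ref{sec:basics} fixes notation. Section~\ref{sec:global} proves Proposition~\ref{prop:global}. Section~\ref{sec:ingredients} constructs the random graph, shows that it lies in $\Dc_c$ with high probability, and bounds the entropy of its labels. Theorems~\ref{th:main} and~\ref{th:monotone} are deduced in Section~\ref{sec:bounds}.

\section{Standard definitions and notation}\label{sec:basics}

We write $[n]=\{1,\dots,n\}$. Logarithms are binary unless a base is shown. We denote the Shannon entropy of $X$ by $\Ent(X)$. We use the chain rule, subadditivity, and the fact that conditioning does not increase entropy. We also need the usual Chernoff bounds.

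\begin{lemma}\label{lem:chernoff}
Let $\xi$ be a sum of independent random variables with values in $[0,1]$, and suppose that $\Exp\xi\leq\mu$, where $\mu>0$. Then:
\begin{enumerate}
\item[(i)] $\Prob[\xi\geq2\mu]\leq e^{-\mu/3}$;
\item[(ii)] $\Prob[\xi\geq t]\leq(e\mu/t)^t$ for all $t>0$;
\item[(iii)] if $\Exp\xi=\mu$, then $\Prob[\xi\leq\mu/2]\leq e^{-\mu/8}$.
\end{enumerate}
\end{lemma}

\paragraph{Graphs and classes.}
Graphs are finite and simple. We write $G[W]$ for the subgraph induced by $W$, and $N_G(W)$ for the set of vertices with a neighbor in $W$. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Such graphs have labels of size $(d+1)\lceil\log n\rceil$~\cite{KNR92}.

Adding an isolated vertex preserves membership in $\Dc_c$, as we may place a new point far from all others. It preserves $c$-sparsity too. We may therefore apply a scheme for the $n$-vertex graphs of $\Dc_c$ or $\Mc_c$ to members with fewer vertices. Decoders may depend on $n$ and need not be efficient.

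\section{Graphs with few distances form a factorial class}\label{sec:global}

We reduce a representation on the line modulo a small prime.

\medskip\noindent\textbf{Proposition~\ref{prop:global}.} \emph{\propglobal}

\begin{proof}
Represent $G$ as in Definition~\ref{def:D}, and delete from $D$ the numbers that are not edge lengths. Then $|D|\leq cn$. We may assume that $D\neq\emptyset$. Introduce variables $y_v$ for $v\in V(G)$ and $t_d$ for $d\in D$. Consider the linear forms
\[
y_u-y_v-t_d\qquad(u\neq v,\ d\in D),
\]
of which there are at most $cn^3$. Call a form \emph{tight} if it vanishes when each $y_v$ is the position of $v$ and each $t_d$ equals $d$. Then $u$ and $v$ are adjacent exactly when $y_u-y_v-t_d$ or $y_v-y_u-t_d$ is tight for some $d$.

Let $W$ be the common kernel of the tight forms. No other form vanishes identically on $W$. There are at most $(c+1)n$ variables, and each form has three nonzero coefficients, all $\pm1$. By Cramer's rule, $W$ has a basis of integer vectors with entries of absolute value at most $3^{(c+1)n}$. Take a combination of these vectors with independent uniform coefficients from $[2cn^3]$. A given non-tight form vanishes on it with probability at most $1/(2cn^3)$. So there is an integer vector $(y,t)$, with entries of absolute value $2^{O(n)}$, on which exactly the tight forms vanish.

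The product of the values of the non-tight forms is a nonzero integer of absolute value $2^{O(n^4)}$. The product of the primes up to $x$ is $2^{\Omega(x)}$, so some prime $p=O(n^4)$ divides none of these values. Put $a_v=y_v\bmod p$ and $S=\{\pm t_d\bmod p: d\in D\}$. This gives the required representation. The triple $(p,(a_v)_v,S)$ determines $G$ and can be written with $O(n\log n)$ bits.
\end{proof}

\section{Ingredients for the proof of the lower bound}\label{sec:ingredients}

Throughout the rest of the paper $\ell$ is a sufficiently large integer, and
\[
m=2^{14}\ell,\qquad R=2^{\ell},\qquad k=2^{6m},\qquad M=2^{45m},\qquad q=2^{8192}.
\]
Note that $q^{m/256}=2^{32m}$ and $q^{m/128}=2^{64m}$.

\subsection{The host graph}

Let $U$ be the set of $m\times64$ matrices with entries in $[q]$. Put $n_0=2|U|$. Then
\begin{equation}\label{eq:size}
|U|=q^{64m}=R^{2^{33}}.
\end{equation}

A \emph{direction} is a vector $j\in[64]^m$; there are $k$ directions. The \emph{positions} of $j$ are the pairs $(a,j_a)$ with $a\in[m]$. The \emph{$j$-word} of $u\in U$ is
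\[
u[j]=(u_{1,j_1},\dots,u_{m,j_m})\in[q]^m.
\]
The \emph{block} $B_j(u)$ is the set of matrices that agree with $u$ outside the positions of $j$. The blocks of direction $j$ partition $U$ into sets of size $q^m$, and the matrices in any one of them have distinct $j$-words. Let $\Bc$ be the set of all blocks, so $|\Bc|=k|U|/q^m$.

For directions $i,j$, let $\agr(i,j)=\{a\in[m]:i_a=j_a\}$. If a block of direction $i$ meets a block of direction $j$, then their intersection has exactly $q^{|\agr(i,j)|}$ elements. When $i$ is fixed and $j$ is uniformly random, $|\agr(i,j)|$ is binomial with mean $m/64$. Lemma~\ref{lem:chernoff} gives
\begin{equation}\label{eq:agr}
\Prob_j\big[|\agr(i,j)|\geq m/32\big]\leq e^{-m/192},\qquad
\Prob_j\big[|\agr(i,j)|\leq m/128\big]\leq e^{-m/512}.
\end{equation}

A \emph{color} is a pair $(j,z)$ with $j$ a direction and $z\in[q]^m$. The \emph{host} is the bipartite graph with parts $U$ and $\Bc$ in which, for all $u$ and $j$, the matrix $u$ is joined to $B_j(u)$ by an edge of color $(j,u[j])$. For $A\subseteq U$ and $T\subseteq\Bc$, let $\col(A,T)$ be the number of distinct colors on the host edges between $A$ and $T$.

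\subsection{Growth of the number of colors in subgraphs of the host}

Each matrix has degree $k$, so $\col(A,T)\leq k|A|$. The next lemma improves this by a factor $R^2$, at a price of $M$ colors per block.

\begin{lemma}\label{lem:colors}
For all $A\subseteq U$ and $T\subseteq\Bc$,
\[
\col(A,T)\leq\frac{k}{R^2}\,|A|+M\,|T|.
\]
\end{lemma}

\begin{proof}
Let $F$ contain exactly one edge of each color that occurs between $A$ and $T$. For $u\in A$, let $F(u)$ be the set of directions $j$ for which the edge from $u$ to $B_j(u)$ is in $F$. As no color is repeated in $F$,
\begin{equation}\label{eq:inj}
\text{if $j\in F(u)\cap F(u')$ and $u[j]=u'[j]$, then $u=u'$.}
\end{equation}

Call $u\in A$ \emph{heavy} if $|F(u)|>k/R^2$. We have $e^{-m/192}\leq R^{-2}$. So, by~\eqref{eq:agr}, for every heavy $u$ we can fix an ordered pair of directions $f,g\in F(u)$ with $|\agr(f,g)|\leq m/32$. Let $A_{f,g}$ be the set of heavy matrices for which the pair $(f,g)$ was fixed. By~\eqref{eq:inj}, both $u\mapsto u[f]$ and $u\mapsto u[g]$ are injective on $A_{f,g}$.

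\medskip\noindent\emph{Weights and costs.}
Fix $(f,g)$ and a set of rows $Y\subseteq[m]$. Partition $A_{f,g}$ into \emph{$Y$-cells}, putting two matrices in the same cell when their $g$-words agree outside $Y$. Since the $g$-words are distinct, each cell has at most $q^{|Y|}$ elements.

Let $u$ lie in the $Y$-cell $C$. For $0\leq a\leq m$, let $\nu_a$ be the number of matrices in $C$ whose $f$-word has the same first $a$ letters as $u[f]$. Thus $\nu_0=|C|$, and $\nu_m=1$ since the $f$-words are distinct. For $a\in[m]$ define
\[
\pi_a^Y(u)=\frac{\nu_a}{\nu_{a-1}},\qquad
w_a^Y(u)=\min\Big\{1,\ \log_q\frac1{\pi_a^Y(u)}\Big\}.
\]
The weights $w_a^Y(u)$ lie in $[0,1]$. The product of the $\pi_a^Y(u)$ telescopes to $1/|C|$, so
\begin{equation}\label{eq:weights}
\sum_{a\in[m]}w_a^Y(u)\leq\log_q|C|\leq|Y|.
\end{equation}
For $u\in A_{f,g}$ and any direction $j$, put
\[
\cost(u,j)=\sum_{a\in\agr(j,f)}w_a^{\agr(j,g)}(u).
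\]
Call the pair $(u,j)$ \emph{cheap} if $\cost(u,j)\leq m/256$, and \emph{expensive} otherwise.

\medskip\noindent\textbf{Claim 1.} \emph{For each $u\in A_{f,g}$, at most $k/R^2$ directions $j$ make $(u,j)$ expensive.}

\smallskip
Choose $j$ uniformly at random, and let $Y=\agr(j,g)$ and $Y_0=\agr(f,g)$. By~\eqref{eq:agr}, we have $|Y|<m/32$ except with probability $e^{-m/192}$. The variable $|Y\cap Y_0|$ is binomial with mean at most $m/2048$. So $|Y\cap Y_0|<m/1024$ except with probability $e^{-m/6144}$.

Condition on a value of $Y$ that satisfies both inequalities. This fixes the weights $w_a^Y(u)$. A row in $Y\cap Y_0$ belongs to $\agr(j,f)$, and a row in exactly one of $Y$ and $Y_0$ does not. The rows outside $Y\cup Y_0$ belong to $\agr(j,f)$ independently, each with probability $1/63$. Hence
\[
\cost(u,j)\leq|Y\cap Y_0|+\xi,
\]
where $\xi$ is a sum of independent variables with values in $[0,1]$. By~\eqref{eq:weights}, its mean is at most $|Y|/63\leq m/1024$. So $\xi<m/512$ except with probability $e^{-m/3072}$.

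Outside the three exceptional events, the cost is less than $m/1024+m/512<m/256$. For large $\ell$, their total probability is at most $3e^{-m/6144}\leq2^{-m/8192}=R^{-2}$. This proves Claim~1.

\medskip\noindent\textbf{Claim 2.} \emph{If $B$ is a block of direction $j$, then at most $2^mq^{m/256}$ matrices $u\in B\cap A_{f,g}$ make $(u,j)$ cheap.}

\smallskip
Let $Y=\agr(j,g)$, $Z=\agr(j,f)$, and $A'=B\cap A_{f,g}$, and assume that $A'\neq\emptyset$. The matrices of $B$ agree outside the positions of $j$. Therefore their $g$-words agree outside $Y$, and their $f$-words agree outside $Z$. In particular $A'$ lies in a single $Y$-cell. So, for $u\in A'$, the number $\pi_a^Y(u)$ depends only on the first $a$ letters of $u[f]$.

For $0\leq a\leq m$, let $\Sigma_a$ be the sum, over the distinct prefixes of length $a$ of the $f$-words of $A'$, of
\[
\prod_{a'\in Z,\ a'\leq a}\max\{\pi_{a'}^Y,\,1/q\}.
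\]
Then $\Sigma_0=1$. If $a\notin Z$, each prefix of length $a-1$ has exactly one extension, so $\Sigma_a=\Sigma_{a-1}$. If $a\in Z$, each such prefix has at most $q$ extensions, and their values of $\pi_a^Y$ sum to at most $1$. Their new factors thus sum to at most $2$, and $\Sigma_a\leq2\Sigma_{a-1}$.

The $f$-words of $A'$ are distinct, and $q^{-w_a^Y}=\max\{\pi_a^Y,1/q\}$. It follows that
\[
\sum_{u\in A'}q^{-\cost(u,j)}=\Sigma_m\leq2^m.
\]
Each cheap pair contributes at least $q^{-m/256}$ to this sum, which proves Claim~2.

\medskip
We now count the edges of $F$. A matrix that is not heavy is incident with at most $k/R^2$ of them. By Claim~1, a heavy matrix is incident with at most $k/R^2$ edges that correspond to expensive pairs. All remaining edges correspond to cheap pairs. By Claim~2, summed over the at most $k^2$ pairs $(f,g)$, each block of $T$ is incident with at most
\[
k^2\cdot2^m\cdot q^{m/256}=2^{(12+1+32)m}=M
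\]
of those.
\end{proof}

\subsection{A random graph with few distances}

Let $1\leq\Delta\leq R$ and $\theta=\Delta/k$. Declare each color \emph{active} with probability $\theta$, and let $\Omega$ be the set of active colors. Give each color $(j,z)$ a uniformly random \emph{key} $x(j,z)\in[M]$. All these choices are mutually independent. We say that a direction $j$ is \emph{active for $u$} if $(j,u[j])\in\Omega$.

The random bipartite graph $G_\Delta$ has parts $U$ and $V=\Bc\times[M]$. For each $u\in U$ and each direction $j$ active for $u$, it has an edge of color $(j,u[j])$ between
\[
u\qquad\text{and}\qquad\big(B_j(u),\,x(j,u[j])\big).
\]
It has no other edges. Since $|V|=kM|U|/q^m\leq|U|$, the graph has at most $n_0$ vertices.

Put $c_0=2^{36}$. An outcome is \emph{good} if, for every $t$, any $t$ vertices of $G_\Delta$ span edges of at most $c_0t$ colors.

\begin{lemma}\label{lem:good}
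The outcome is good with probability at least $1-2n_0^{-3}$.
\end{lemma}

\begin{proof}
Fix $A\subseteq U$ and $T\subseteq V$ with $|A|+|T|=t\geq1$, and let $T_h=\{B:(B,h)\in T\}$ for $h\in[M]$. A color $\sigma$ appears in $G_\Delta[A\cup T]$ exactly when it is active and occurs in the host between $A$ and $T_{x(\sigma)}$. These events are independent for distinct colors. By Lemma~\ref{lem:colors}, the expected number of colors that appear is
\[
\frac{\theta}{M}\sum_{h\in[M]}\col(A,T_h)
\leq\frac{\theta}{M}\Big(\frac{Mk}{R^2}|A|+M|T|\Big)
=\frac{\Delta}{R^2}|A|+\frac{\Delta}{k}|T|\leq\frac tR .
\]
By Lemma~\ref{lem:chernoff}(ii), more than $c_0t$ colors appear with probability at most $R^{-c_0t}$. By~\eqref{eq:size}, we have $R^{c_0}=|U|^8\geq n_0^4$. There are at most $n_0^t$ vertex sets of size $t$, so the failure probability is at most $\sum_{t\geq1}n_0^{-3t}\leq2n_0^{-3}$.
\end{proof}

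\begin{lemma}\label{lem:realize}
For every good outcome, $G_\Delta$ belongs to $\Dc_{c_0}$ and has no $K_{s,s}$ subgraph, where $s=2c_0+1$.
\end{lemma}

\begin{proof}
We first place the vertices in $\mathbb Z^{m\times64}\times\mathbb Z$. For a color $(j,z)$, let $\langle j,z\rangle$ be the matrix with entry $z_a$ at position $(a,j_a)$ for each $a$, and zeros elsewhere. For a block $B$ of direction $j$, the matrix $B^\circ=u-\langle j,u[j]\rangle$ is the same for all $u\in B$. Number the pairs $(j,h)$, with $j$ a direction and $h\in[M]$, by distinct integers $\lambda(j,h)\in\{kM+1,\dots,2kM\}$. Define
\[
\varphi(u)=(u,0),\qquad \varphi(B,h)=\big(B^\circ,-\lambda(j,h)\big),
\]
where $j$ is the direction of $B$. The map $\varphi$ is injective. To each active color $(j,z)$ assign the nonzero vector
\[
\tau(j,z)=\big(\langle j,z\rangle,\ \lambda(j,x(j,z))\big).
\]

The equality $\varphi(u)-\varphi(B,h)=\tau(j,z)$ holds exactly when $B$ has direction $j$, $h=x(j,z)$, and $u=B^\circ+\langle j,z\rangle$. That is, it holds exactly when $u$ and $(B,h)$ are joined by an edge of color $(j,z)$. The difference $\varphi(u)-\varphi(B,h)$ never equals $-\tau(j,z)$, since its last coordinate is positive. For two vertices in the same part, the last coordinate of the difference has absolute value less than $kM$, so the difference is not $\pm\tau(j,z)$.

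Choose a linear map $\psi$ to $\mathbb Z$ that is injective on the finite set formed by $0$, all differences $\varphi(v)-\varphi(v')$, and all vectors $\pm\tau(j,z)$. For instance, read the coordinates as digits in a sufficiently large base. Take the points $\psi(\varphi(v))$ and the distances $|\psi(\tau(j,z))|$. The resulting distance graph is isomorphic to $G_\Delta$, and edges of equal color have equal length. So goodness gives $G_\Delta\in\Dc_{c_0}$.

Finally, suppose that two edges of a complete bipartite subgraph have the same color $(j,z)$. Their ends in $V$ are $(B,x(j,z))$ and $(B',x(j,z))$, with $B$ and $B'$ of direction $j$. These ends have a common neighbor, so $B$ and $B'$ intersect, and hence $B=B'$. The ends in $U$ both lie in $B$ and have $j$-word $z$, so they coincide too. Thus a $K_{s,s}$ has $s^2$ colors on $2s$ vertices, which forces $s\leq2c_0$.
\end{proof}

\subsection{The entropy of the labels}

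The following bound allows much longer labels on $V$ than on $U$. We will use this asymmetry for Theorem~\ref{th:monotone}.

\begin{lemma}\label{lem:entropy}
Let $1\leq\Delta\leq R$, and let $\Ec$ be an event of probability at least $1-1/n_0$. Suppose that, for each outcome in $\Ec$, the vertices of $U$ receive labels of $\alpha$ bits and those of $V$ receive labels of $\beta\leq2^{6m}$ bits. Suppose also that one decoder, the same for all outcomes in $\Ec$, determines adjacency in $G_\Delta$ between $U$ and $V$ from the labels. Then
\[
\alpha\geq\frac{\Delta}{2}\log M-3 .
\]
\end{lemma}

\begin{proof}
We define a random variable $L_v$ for every vertex $v$. On $\Ec$, it is the label of $v$. Outside $\Ec$, it is the neighborhood of $v$ (a set, distinguishable from any label) if $v\in U$, and a blank symbol if $v\in V$. For all fixed $u\in U$ and $v\in V$, the pair $(L_u,L_v)$ then determines whether $u$ and $v$ are adjacent. Moreover,
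\begin{equation}\label{eq:labelentropy}
\Ent(L_u)\leq1+\alpha+\frac{|V|}{n_0}\leq\alpha+2,\qquad \Ent(L_v)\leq\beta+1\leq2^{7m}.
\end{equation}

Call two directions $i,j$ \emph{close} if $|\agr(i,j)|\geq m/128$; in particular, each direction is close to itself. For a block $B$ of direction $j$, let $\Lambda_B=(L_{(B,h)})_{h\in[M]}$. Let $\Lambda_B^*$ be the list of all $\Lambda_{B'}$ such that $B'$ meets $B$ and has a direction close to $j$. Each such $B'$ contains at least $q^{m/128}$ elements of $B$, and blocks of the same direction are disjoint. So there are at most $kq^{m-m/128}$ such blocks, and
\begin{equation}\label{eq:star}
\Ent(\Lambda_B^*)\leq kq^{m-m/128}\cdot M\cdot2^{7m}=q^m\,2^{(6-64+45+7)m}=\frac{q^m}{k}.
\end{equation}

Call a pair $(u,j)$ \emph{clean} if $j$ is active for $u$ and every direction active for $u$ is close to $j$. This property depends only on $\Omega$. For a fixed $u$, distinct directions are active independently. By~\eqref{eq:agr}, at most $ke^{-m/512}$ directions are not close to $j$. Since $\Delta\leq R=2^{m/2^{14}}$,
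\begin{equation}\label{eq:clean}
\Prob[(u,j)\text{ is clean}]\geq\theta\big(1-\Delta e^{-m/512}\big)\geq\frac\theta2 .
\end{equation}

Fix a linear order $\prec$ on the directions, and let $X_{\prec j}$ be the list of all keys $x(i,z)$ with $i\prec j$. Fix a value $\omega$ of $\Omega$, and write $\Ent_\omega$ for entropy conditioned on $\Omega=\omega$. Under this conditioning the keys remain independent and uniform.

\medskip\noindent\emph{Step 1: the keys of one matrix.}
Fix $u\in U$, and let $j_1\prec\dots\prec j_r$ be its active directions. For $i\in[r]$ put
\[
y_i=x(j_i,u[j_i]),\qquad
W_i=\big(X_{\prec j_i},\ \Lambda_{B_{j_1}(u)},\dots,\Lambda_{B_{j_i}(u)}\big).
\]
If $r\geq1$, also put $W_{r+1}=(W_r,y_r)$. Then $W_{i+1}$ determines both $W_i$ and $y_i$. The matrix $u$ is adjacent to $(B_{j_i}(u),h)$ exactly when $h=y_i$, so $y_i$ is a function of $L_u$ and $W_i$. Therefore
\[
\Ent_\omega(L_u\mid W_i)=\Ent_\omega(y_i\mid W_i)+\Ent_\omega(L_u\mid W_i,y_i)
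\geq\Ent_\omega(y_i\mid W_i)+\Ent_\omega(L_u\mid W_{i+1}).
\]
Summing over $i$ gives $\Ent_\omega(L_u)\geq\sum_i\Ent_\omega(y_i\mid W_i)$.

If $(u,j_i)$ is clean, then the blocks that occur in $W_i$ all contain $u$ and have directions close to $j_i$. In that case $W_i$ is a function of $X_{\prec j_i}$ and $\Lambda^*_{B_{j_i}(u)}$. Dropping the other terms, we obtain
\begin{equation}\label{eq:step1}
\Ent_\omega(L_u)\geq\sum_{j:\,(u,j)\text{ clean}}\Ent_\omega\big(x(j,u[j])\ \big|\ X_{\prec j},\Lambda^*_{B_j(u)}\big).
\end{equation}

\medskip\noindent\emph{Step 2: the keys of one block.}
Fix a block $B$ of direction $j$, and let $B_\omega$ be the set of $u\in B$ for which $(u,j)$ is clean. The elements of $B_\omega$ have distinct $j$-words. So their keys $x(j,u[j])$ are uniform, mutually independent, and independent of $X_{\prec j}$. By subadditivity and the chain rule,
\begin{align}
\sum_{u\in B_\omega}\Ent_\omega\big(x(j,u[j])\mid X_{\prec j},\Lambda_B^*\big)
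&\geq\Ent_\omega\big((x(j,u[j]))_{u\in B_\omega}\mid X_{\prec j},\Lambda_B^*\big)\notag\\
&\geq|B_\omega|\log M-\Ent_\omega(\Lambda_B^*).\label{eq:step2}
\end{align}

\medskip\noindent\emph{Step 3: averaging.}
Sum~\eqref{eq:step1} over $u\in U$, group the terms by block, and apply~\eqref{eq:step2}. Averaging over $\omega$ gives
\[
\sum_{u\in U}\Ent(L_u\mid\Omega)\geq\Exp[\text{number of clean pairs}]\cdot\log M-\sum_{B\in\Bc}\Ent(\Lambda_B^*\mid\Omega).
\]
By~\eqref{eq:clean}, the expectation is at least $|U|k\theta/2=|U|\Delta/2$. By~\eqref{eq:star}, the last sum is at most $|\Bc|q^m/k=|U|$. By~\eqref{eq:labelentropy}, the left side is at most $|U|(\alpha+2)$. Dividing by $|U|$ completes the proof.
\end{proof}

\section{Bounds on labeling schemes for explicit classes}\label{sec:bounds}

Given a large integer $n$, we take the largest $\ell$ for which $n_0\leq n$. By~\eqref{eq:size}, we then have $n<2(2R)^{2^{33}}$. So, for large $n$,
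\begin{equation}\label{eq:n}
R\geq n^{2^{-34}},\qquad m=\Theta(\log n),\qquad \log n_0=\Theta(\log n).
\end{equation}

\subsection{The polynomial lower bound}

\noindent\textbf{Theorem~\ref{th:main}.} \emph{\thmmain}

\begin{proof}
Consider a scheme of size $b=b(n)$ for $\Dc_{c_0}$, and suppose that $b\leq R$. Take $\Delta=R$, and let $\Ec$ be the event that the outcome is good. By Lemma~\ref{lem:good}, it has probability at least $1-1/n_0$. On $\Ec$, Lemma~\ref{lem:realize} gives $G_\Delta\in\Dc_{c_0}$. We add isolated vertices to reach order $n$ and label the graph using the scheme.

Lemma~\ref{lem:entropy} applies with $\alpha=\beta=b$ and gives
\[
b\geq\frac R2\cdot45m-3>R,
\]
a contradiction. Hence $b>R\geq n^{2^{-34}}$ by~\eqref{eq:n}.
\end{proof}

\subsection{The tight bound for a monotone class}

For Theorem~\ref{th:monotone} we take $\Delta$ logarithmic, which makes the large subgraphs of $G_\Delta$ sparse enough. To control the small subgraphs we split $U$ at random.

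\begin{lemma}\label{lem:split}
For every positive integer $s$ there are constants $C\geq2$ and $\eta>0$ such that the following holds for all large $\ell$. Let $G$ be a bipartite graph with parts $U$ and $V$ and no $K_{s,s}$ subgraph, in which the vertices of $U$ have degree at most $6\log n_0$. Then $U$ can be partitioned into $U_1,\dots,U_R$ so that no $G[U_i\cup V]$ has a nonempty subgraph with at most $n_0^\eta$ vertices and minimum degree at least $C$.
\end{lemma}

\begin{proof}
Let $\gamma=2^{-34}$, so that $R\geq n_0^\gamma$. Put $\varepsilon=\gamma/32$ and $\eta=\gamma/(16s)$. Choose an integer $C\geq\max\{s,2\}$ with $s(1-\varepsilon)^C\leq\varepsilon$.

Call $A\subseteq U$ \emph{dense} if $A=V(H)\cap U$ for some nonempty subgraph $H$ of $G$ with at most $n_0^\eta$ vertices and minimum degree at least $C$. A dense set has size $t$ with $2\leq t\leq n_0^\eta$. We show that there are at most $R^{t/4}$ dense sets of size $t$.

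Let $A$ be such a set, with witness $H$. For each $u\in A$ fix $s$ of its neighbors in $H$. Form $A_0$ by including each vertex of $A$ independently with probability $\varepsilon$. Call $u\in A$ \emph{uncovered} if one of its $s$ fixed neighbors has no neighbor in $A_0$. This happens with probability at most $s(1-\varepsilon)^C\leq\varepsilon$. Let $A_1$ be the union of $A_0$ and the uncovered vertices. For some choice of $A_0$ we have $|A_1|\leq2\varepsilon t$. Every vertex of $A\setminus A_1$ has at least $s$ neighbors in $N_G(A_1)$.

There are at most $(n_0+1)^{2\varepsilon t}\leq R^{t/8}$ possibilities for $A_1$. Once $A_1$ is given, the set $N_G(A_1)$ has at most $6t\log n_0$ vertices, and any $s$ of them have fewer than $s$ common neighbors. So, for large $\ell$, at most
\[
s\,(6n_0^\eta\log n_0)^s\leq n_0^{\gamma/8}\leq R^{1/8}
\]
vertices have $s$ or more neighbors in $N_G(A_1)$. This leaves at most $R^{t/8}$ possibilities for $A\setminus A_1$, and proves the bound $R^{t/4}$.

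Now put each vertex of $U$ in one of $R$ parts, independently and uniformly. A fixed set of size $t\geq2$ lies inside one part with probability $R^{1-t}\leq R^{-t/2}$. The expected number of dense sets that lie inside one part is therefore at most $\sum_{t\geq2}R^{-t/4}<1$. So some partition has none.
\end{proof}

\noindent\textbf{Theorem~\ref{th:monotone}.} \emph{\thmmono}

\begin{proof}
The class $\Mc_c$ is monotone by definition. The $c$-sparse members of $\Dc_c$ form a hereditary class. So every $n$-vertex graph in $\Mc_c$ is a spanning subgraph of an $n$-vertex graph in $\Dc_c$ with at most $cn\log n$ edges. By Proposition~\ref{prop:global}, the speed of $\Mc_c$ is at most $2^{O(n\log n)}\cdot2^{cn\log n}$. Its $n$-vertex graphs are $(2c\log n)$-degenerate, so labels of size $O(\log^2n)$ suffice.

For the lower bound, let $C$ and $\eta$ be given by Lemma~\ref{lem:split} for $s=2c_0+1$. Let $c\geq\max\{c_0,C,6/\eta\}$, and consider a scheme of size $b=b(n)$ for $\Mc_c$. By~\eqref{eq:n}, we may assume that $b\leq R$.

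Take $\Delta=\log n_0$, which is at most $R$ for large $\ell$. The degree in $G_\Delta$ of a vertex of $U$ is binomial with mean $\Delta$. By Lemma~\ref{lem:chernoff}(ii), it exceeds $6\Delta$ with probability at most $2^{-6\Delta}=n_0^{-6}$. Let $\Ec$ be the event that the outcome is good and all vertices of $U$ have degree at most $6\Delta$. By Lemma~\ref{lem:good},
\[
\Prob[\Ec]\geq1-2n_0^{-3}-n_0^{-5}\geq1-1/n_0 .
\]

For each outcome in $\Ec$, Lemma~\ref{lem:realize} lets us apply Lemma~\ref{lem:split} to $G_\Delta$. Fix the resulting partition $U_1,\dots,U_R$, and put $G_i=G_\Delta[U_i\cup V]$. Each $G_i$ lies in $\Dc_{c_0}\subseteq\Dc_c$. Consider a subgraph of $G_i$ on $t\geq2$ vertices. If $t\leq n_0^\eta$, it is $C$-degenerate and has at most $Ct\leq ct\log t$ edges. If $t>n_0^\eta$, it has at most $6t\log n_0\leq(6/\eta)\,t\log t$ edges. Hence $G_i$ is $c$-sparse and belongs to $\Mc_c$.

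Pad each $G_i$ to $n$ vertices and label it using the scheme. Give $u\in U_i$ the index $i$ followed by its label in $G_i$. Give $v\in V$ the list of its labels in $G_1,\dots,G_R$. One fixed decoder recovers adjacency in $G_\Delta$ from these strings. Their lengths are $\alpha=b+\ell$ and $\beta=Rb\leq R^2\leq2^{6m}$. Lemma~\ref{lem:entropy} now gives
\[
b\geq\frac{45}{2}\,m\log n_0-\ell-3,
\]
which is $\Omega(\log^2n)$ by~\eqref{eq:n}.
\end{proof}

\end{document}
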